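\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks[2]
\title{Sharp Entropy Bounds and Optimal Stability\\for Sums of Log-Concave Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent copies of a log-concave random vector $X$ in $\R^n$. For every linear form with at least two nonzero coefficients, we prove that affine images of exponential products are strict local maximizers of $h(\sum_jc_jX_j)-h(X)$, with a gap linear in total variation. This proves the positive-sum conjecture $h(X_1+X_2)\le h(X)+n\gamma_E$ near its conjectured extremizers in every dimension. It also gives a global stability estimate of optimal order for the entropic Rogers--Shephard inequality. Combined with the recently announced sharp entropy--covariance inequality, the method determines the exact maximum of $h(X_1+\cdots+X_m)-h(X)$ over all log-concave laws, and all maximizers, for $m\ge m_0(n)$. Finally, we prove the conjectured Rogers--Shephard bound for integer-valued log-concave laws, for every R\'enyi order. We do not prove the positive-sum conjecture globally for two summands.
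\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{W}{e} ask how much entropy a linear combination of independent copies of a log-concave random vector can gain. Write $h(X)=h(f)=-\int f\log f$ for the entropy of a random vector $X$ with density $f$ on $\R^n$. Logarithms are natural, and $X_1,X_2,\ldots$ are independent copies of $X$.

The entropy power inequality bounds the gain from below, and Gaussian laws are extremal. For upper bounds under log-concavity, the expected extremizers are exponential. Han, Zhan, Zhou and Zhu \cite{HZZZ} confirmed this for differences, settling a conjecture of Madiman and Kontoyiannis \cite{MK}: for $a,b>0$,
\begin{equation}\label{eq:RS}
 h(aX_1-bX_2)\le h(X)+n\log(a+b).
\end{equation}
Equality holds exactly when $f\in\cE_n$, the class of densities of invertible affine images of $(E_1,\ldots,E_n)$, where the $E_i$ are independent standard exponential variables \cite[Theorems 3 and 4]{HZZZ}. For sums, Cover and Zhang \cite{CZ} proved $h(X_1+X_2)\le h(X)+n\log2$. The conjecture recorded by Fu and Li \cite[Conjecture 1.1]{FuLi} is
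\begin{equation}\label{eq:conj}
 h(X_1+X_2)\le h(X)+n\gamma_E,
\end{equation}
where $\gamma_E$ is Euler's constant. This conjecture, the stability of \eqref{eq:RS}, and a discrete form of \eqref{eq:RS} are posed as open problems in \cite[Section VIII]{HZZZ}. We solve the last two problems, and we prove \eqref{eq:conj} locally and its analogue for long sums globally.

Let $\cC$ be the set of finitely supported real sequences with at least two nonzero entries. For $c\in\cC$ put $S_c(X)=\sum_jc_jX_j$ and $\gamma_c=h(\sum_jc_jE_j)-1$, and define
\begin{equation}\label{eq:deficit}
 \delta_c(f)=n\gamma_c+h(X)-h(S_c(X)),\qquad
 d(f)=\inf_{f_0\in\cE_n}\|f-f_0\|_1 .
\end{equation}
Both quantities are affinely invariant and vanish on $\cE_n$. The deficit $\delta_c$ is unchanged when $c$ is rescaled. We have $\gamma_{(a,-b)}=\log(a+b)$ and $\gamma_{(1,1)}=\gamma_E$. Let $\cC_n$ be the set of $c\in\cC$ such that $\delta_c(f)>0$ for every log-concave density $f\notin\cE_n$ on $\R^n$. The theorem of \cite{HZZZ} says that $(a,-b)\in\cC_n$.

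\subsection{The sharp bound for long sums}
\begin{theorem}[Long sums]\label{thm:long}
For every $n$ there is $\varepsilon_n>0$ such that every $c\in\cC$ with $\|c\|_\infty\le\varepsilon_n\|c\|_2$ belongs to $\cC_n$. In particular, for $m\ge m_0(n)$ and every log-concave $X$ in $\R^n$,
\begin{equation}\label{eq:long}
 h(X_1+\cdots+X_m)\le h(X)+n\bigl[\log\Gamma(m)+(m-1)(1-\psi(m))\bigr],
\end{equation}
where $\psi=\Gamma'/\Gamma$. Equality holds if and only if $f\in\cE_n$.
\end{theorem}

At $m=2$, formula \eqref{eq:long} is \eqref{eq:conj}. The proof uses the following theorem of \cite{OpenAI}: every log-concave density on $\R^n$ satisfies
\begin{equation}\label{eq:slicing}
 h(f)\ge n+\tfrac12\log\det\Cov(f),
 \quad\text{with equality if and only if }f\in\cE_n .
\end{equation}
That work is a preprint, and we have not re-verified it. Theorem~\ref{thm:long} is the only result here that depends on it.

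With the Gaussian maximum entropy bound, \eqref{eq:slicing} gives \eqref{eq:long} with $\frac12\log(2\pi m/e)$ in place of the bracket. No law attains that bound, since the bracket equals $\frac12\log(2\pi m/e)-\frac1{3m}+O(m^{-2})$. Conversely, letting $m\to\infty$ in \eqref{eq:long} returns the inequality in \eqref{eq:slicing}.

\subsection{Local extremality and stability}
\begin{theorem}[Local extremality]\label{thm:local}
For every $n$ and every $c\in\cC$ there are $\varepsilon,\kappa>0$ such that every log-concave density $f$ on $\R^n$ with $d(f)\le\varepsilon$ satisfies
\[
 h(S_c(X))\le h(X)+n\gamma_c-\kappa\,d(f).
\]
In particular, \eqref{eq:conj} holds in an $L^1$ neighborhood of $\cE_n$, with equality there only on $\cE_n$.
\end{theorem}

\begin{theorem}[Optimal stability]\label{thm:stab}
For every $c\in\cC_n$ there is $C=C(n,c)$ such that $d(f)\le C\delta_c(f)$ for all log-concave densities $f$ on $\R^n$. In particular, for $a,b>0$,
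\begin{equation}\label{eq:stab}
 \inf_{f_0\in\cE_n}\|f-f_0\|_1\le C(n,a,b)\bigl[h(X)+n\log(a+b)-h(aX_1-bX_2)\bigr].
\end{equation}
The order is optimal: $C\delta_c$ cannot be replaced by a function that is $o(\delta_c)$ as $\delta_c\to0$.
\end{theorem}

Write $f=e^{-V}$ and $f_0=e^{-\ell}\one_{\Sigma}$, with $\ell$ affine and $\Sigma$ a translated simplicial cone. Then
\[
 \|f-f_0\|_1=\PP(X\notin\Sigma)+\int_\Sigma|e^{-V}-e^{-\ell}|.
\]
Thus \eqref{eq:stab} controls both the support and the potential, as asked in \cite[Section VIII-C]{HZZZ}.

\begin{theorem}[Openness]\label{thm:open}
The set $\cC_n$ is open in $\cC$ for the $\ell^2$ norm. In particular, the sharp bound $h(S_c(X))\le h(X)+n\gamma_c$ holds for all log-concave $X$ in $\R^n$ whenever $c$ is close enough to $(a,-b,0,\ldots)$, whatever the number of summands.
\end{theorem}

\subsection{Integer-valued laws}
A mass function $(r_j)_{j\in\mathbb Z}$ is log-concave if it is supported on an interval of integers and $r_j^2\ge r_{j-1}r_{j+1}$. Write $H_p$ for discrete R\'enyi entropy, so that $H_1$ is Shannon entropy.

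\begin{theorem}[Discrete Rogers--Shephard inequality]\label{thm:discrete}
Let $X$ have a log-concave mass function $(r_j)$. The mass function of $X_1-X_2$ majorizes the sequence in which each $r_j/2$ is listed twice. Hence
\begin{equation}\label{eq:discrete}
 H_p(X_1-X_2)\le H_p(X)+\log2,\qquad 0<p\le\infty,
\end{equation}
and the constant is optimal for each $p$.
\end{theorem}

The case $p=1$ is the inequality asked for in \cite[Section VIII-B]{HZZZ}. Melbourne and Palafox-Castillo \cite[Theorem 2.11]{MPC} proved \eqref{eq:discrete} for $p\ge2$ and monotone masses.

\subsection{Proof strategy}
We first apply the exponential lift of \cite{HZZZ}. It does not increase the deficit, and it makes the density log-affine on a convex set. We then circumscribe a simplicial cone that touches this set near the barycenter of each facet. The lifted law becomes an exponential product conditioned to avoid a small set $M$.

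The conditioning lowers both entropies in \eqref{eq:deficit}. To compare the two losses, we exchange the summands for exponential variables one at a time. Each exchange has a sign, by convex order. Up to lower-order terms, this bounds the deficit below by
\[
 \int_M\Bigl(\sum_iu(y_i)-1\Bigr)e^{-\sum_iy_i}\dd y,
\]
where $u$ is convex and orthogonal to affine functions for the exponential law. An integration by parts shows that, for every $c$, we can take $u(0)$ as close to $1$ as we like. On the facet $y_i=0$ the term $u(y_i)$ therefore cancels the constant $-1$. The other terms are positive on average, because the thickness of $M$ over a facet is a convex function.

Since the exchanges have a sign, we need no expansion in the number of summands. This makes the estimate uniform for long sums.

\subsection{Further related results}
Bounding an entropy through a convex potential is the method of Cover and Zhang \cite{CZ} and Yu \cite{Yu}. The exchange of summands is Lindeberg's method. Linear gaps at polytopal extremizers, obtained by comparison with a fitted polytope, occur in the local results on the Mahler volume in \cite{NPRZ,KR}. B\"or\"oczky \cite{Bor} proved stability for the volume inequality of Rogers and Shephard. Melbourne and Tkocz \cite{MT} proved the difference bound for R\'enyi orders $p\ge2$, and Fu and Li \cite{FuLi} proved the min-entropy analogue of \eqref{eq:conj} on the line. Inequality \eqref{eq:slicing} on the line is due to Melbourne, Nayar and Roberto \cite{MNR}.

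Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:orthant} treats the set $M$, and Section~\ref{sec:replace} the exchange argument. Section~\ref{sec:proofs} proves Theorems~\ref{thm:long}--\ref{thm:open}, and Section~\ref{sec:discrete} proves Theorem~\ref{thm:discrete}.

\section{Preliminaries}\label{sec:prelim}
In any dimension $N$, write $\Lambda(y)=\sum_iy_i$ and $\ee=(1,\ldots,1)$, and let $p_N=e^{-\Lambda}\one_{[0,\infty)^N}$. The letter $E$ denotes a standard exponential variable. Potentials of log-concave densities are taken lower semicontinuous.

We use the following standard facts \cite{CS,LV}.
\begin{itemize}
\item If log-concave densities converge weakly to a probability density, the limit is log-concave. The convergence holds in $L^1$, and locally uniformly on the interior of the limiting support. Moments and entropies converge.
\item The isotropic log-concave densities on $\R^n$ have a common bound $Ae^{-\alpha|x|}$ and form a compact subset of $L^1$.
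\item A log-concave density on $\R$ with variance $v$ is bounded by $v^{-1/2}$.
\end{itemize}
It follows that $\delta_c(f)$ is jointly continuous in $(c,f)$ for the $\ell^2$ and $L^1$ norms, and that $d(f)=0$ only when $f\in\cE_n$.

The first lemma is classical.

\begin{lemma}\label{lem:order}
If $T\ge0$ is log-concave and $\E T=1$, then
\[
 \Pi_T(x):=\E(E-x)_+-\E(T-x)_+\ge0,\qquad x\ge0 .
\]
\end{lemma}
\begin{IEEEproof}
The ratio of the density $q$ of $T$ to $e^{-x}$ is log-concave. Hence $\Pi_T''=e^{-x}-q$ is nonpositive on an interval and nonnegative outside it. Both $\Pi_T$ and $\Pi_T'$ vanish at $0$ and at infinity, so $\Pi_T\ge0$.
\end{IEEEproof}

The next lemma is the lift of \cite{HZZZ}, stated for a general linear form.

\begin{lemma}\label{lem:lift}
Let $f=e^{-V}$ be a log-concave density on $\R^n$ and put $F(x,t)=e^{-t}\one_{\{t\ge V(x)\}}$ on $\R^{n+1}$. Then $\delta_c(f)\ge\delta_c(F)$ for every $c\in\cC$.
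\end{lemma}
\begin{IEEEproof}
The density $F$ is that of $Y=(X,V(X)+E)$ with $E$ independent of $X$, so $h(Y)=h(X)+1$. The last coordinate of $S_c(Y)$ is $\sum_jc_jV(X_j)+\sum_jc_jE_j$. Conditioning on all the $X_j$ shows that its entropy given $S_c(X)$ is at least $1+\gamma_c$. Thus $h(S_c(Y))\ge h(S_c(X))+1+\gamma_c$, which is the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:smooth}
Let $g=g_1*g_2$, where $g_1,g_2$ are log-concave densities on $\R$ whose variances are at least $v>0$ and sum to one. Let $g_\theta$ be the density of $S-\theta S'$, where $S,S'$ are independent with density $g$. For $0\le\theta\le1$ we have $g_\theta\le1$ and
\[
 0\le h(g_\theta)-h(g)\le C(v)\,\theta^{4/3}.
\]
\end{lemma}
\begin{IEEEproof}
We have $g_\theta\le\|g\|_\infty\le1$, and adding an independent variable does not decrease entropy. For the upper bound, center $g$. The measure $g''=g_1'*g_2'$ has total variation at most $4\|g_1\|_\infty\|g_2\|_\infty\le4/v$. Taylor's formula gives $\|g_\theta-g\|_1\le2\theta^2/v$. The function $s\log s$ is $\frac34$-H\"older on $[0,1]$, so
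\[
 |h(g_\theta)-h(g)|\le C\int|g_\theta-g|^{3/4}
 \le C\|g_\theta-g\|_1^{2/3}\Bigl(\int|g_\theta-g|^{1/4}\Bigr)^{1/3}.
\]
The last integral is bounded by an absolute constant, because both densities are centered and log-concave with variance in $[1,2]$.
\end{IEEEproof}

\section{Convex subsets of the orthant}\label{sec:orthant}
Throughout, $N=n+1$, $K=[0,\infty)^N$, and $\nu$ is the measure with density $p_N$. A \emph{profile} is a continuous function $\chi\ge0$, not identically zero, with compact support in $(0,\infty)$. For a profile $\chi$ and $y\ge0$ define
\begin{equation}\label{eq:u}
 u(y)=u_\chi(y)=\int\bigl[(y-x)_+-e^{-x}-(1+x)e^{-x}(y-1)\bigr]\chi(x)\dd x .
\end{equation}
This function is Lipschitz, $u''=\chi$, and
\begin{equation}\label{eq:uprop}
 \E u(E)=\E[Eu(E)]=0,\qquad u(0)=\int xe^{-x}\chi(x)\dd x>0 .
\end{equation}
Its slope at infinity is $\int[1-(1+x)e^{-x}]\chi(x)\dd x>0$.

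\begin{lemma}\label{lem:coercive}
For each profile there is $\kappa_1>0$ such that the following holds for all large $R$. If $\phi\ge0$ is convex and Lipschitz on $Q_R=[0,R]^n$ and vanishes at some point of $[\frac12,2]^n$, then
\begin{equation}\label{eq:coercive}
 \int_{Q_R}\phi(z)\sum_{j=1}^nu(z_j)\,e^{-\Lambda(z)}\dd z\ge\kappa_1\int_{Q_R}\phi\,e^{-\Lambda}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $u_R$ differ from $u$ by an affine function and be orthogonal to $1$ and $x$ in $L^2([0,R],e^{-x}\dd x)$. By \eqref{eq:uprop}, the coefficients of this affine function are $O(R^2e^{-R})$, so $\sup_{[0,R]}|u-u_R|\to0$. It suffices to prove \eqref{eq:coercive} for $u_R$, with a constant independent of $R\ge R_0$ for some $R_0>2$. Write $\|\cdot\|$ for the $L^1$ norm on $[0,R]$ or $Q_R$ with the exponential weight.

We first work in one variable. For $0<s<R$ put
\[
 k_R(s)=\int_0^s(s-x)u_R(x)e^{-x}\dd x=\int_s^R(x-s)u_R(x)e^{-x}\dd x,
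\]
and define $k_\infty$ in the same way from $u$. The convex function $u$ is negative on an interval $(x_1,x_2)$ with $0<x_1<x_2<\infty$, and positive outside its closure. So $k_\infty$ is positive on $(0,x_1]$ and $[x_2,\infty)$, and concave in between. Hence $k_\infty>0$ on $(0,\infty)$.

Choose $0<s_0<s_1$ and $\alpha>0$ such that $u_R\ge\alpha$ on $[0,s_0]\cup[s_1,R]$ for all large $R$. On $[s_0,s_1]$ we have $k_R\to k_\infty$ uniformly. Therefore, with $\alpha'>0$ independent of large $R$,
\begin{equation}\label{eq:kR}
 k_R(s)\ge\alpha'\min\bigl\{\|(s-\cdot)_+\|,\ \|(\cdot-s)_+\|\bigr\}.
\end{equation}

Let $P\varphi$ be the affine function that best approximates $\varphi$ in $L^2(0,1)$. The operator $P$ is bounded for $\|\cdot\|$, uniformly in $R$. The functions $(\cdot-s)_+$ and $(s-\cdot)_+$ have the same image under $I-P$, so by \eqref{eq:kR} that image has norm at most $Ck_R(s)$. A Lipschitz convex function $\varphi$ is an affine function plus $\int(\cdot-s)_+\dd\varphi'(s)$. Consequently
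\[
 \|\varphi-P\varphi\|\le C\int_0^R\varphi\,u_R\,e^{-x}\dd x .
\]
Let $P_j$ denote $P$ acting in the variable $z_j$. Applying the last bound on each coordinate line and telescoping, we obtain
\begin{equation}\label{eq:multiaffine}
 \|\phi-P_1\cdots P_n\phi\|\le C\sum_j\|\phi-P_j\phi\|
 \le C'\int_{Q_R}\phi\sum_ju_R(z_j)\,e^{-\Lambda}.
\end{equation}

Suppose no uniform constant exists. Then there are $R_k\ge R_0$ and functions $\phi_k$ as in the statement, with $\|\phi_k\|=1$, for which the right side of \eqref{eq:multiaffine} tends to zero. The polynomials $P_1\cdots P_n\phi_k$ are affine in each variable, have bounded coefficients, and have norms tending to one. A subsequence converges to a nonzero polynomial $q$.

On $(0,R_0)^n$ the convex functions $\phi_k$ converge to $q$ in $L^1$, hence locally uniformly. So $q$ is convex and nonnegative there, and it vanishes at an interior point. Its Hessian is positive semidefinite with zero diagonal, so $q$ is affine. This forces $q=0$, a contradiction.
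\end{IEEEproof}

Call a sequence of closed convex sets $C_k\subseteq K$ \emph{fitted} if it has two properties.
\begin{itemize}
\item Every compact subset of $\intt K$ lies in $C_k$ for large $k$.
\item For each $i$ and large $k$, the set $C_k$ contains a point with $y_i=0$ whose other coordinates lie in $[\frac12,2]$.
\end{itemize}
For such a sequence put
\[
 M_k=K\setminus C_k,\qquad \rho_k=\int_{M_k}(1+\Lambda)\dd\nu .
\]
Dominated convergence gives $\rho_k\to0$.

\begin{proposition}\label{prop:missing}
For each profile $\chi$ there is $\kappa(\chi)>0$ such that, for every fitted sequence and all large $k$,
\begin{equation}\label{eq:missing}
 \int_{M_k}\Bigl(\sum_{i=1}^Nu(y_i)-u(0)\Bigr)\dd\nu(y)\ge\kappa(\chi)\rho_k .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $G$ be the integrand. There are $\beta,B>0$ with $G\ge\beta(1+\Lambda)-B$ on $K$, so $\int_{M_k}G\dd\nu\ge\beta\rho_k-B\nu(M_k)$. It therefore suffices to prove \eqref{eq:missing} with $\nu(M_k)$ in place of $\rho_k$, and then to take a convex combination of the two bounds. Fix $R$ so large that Lemma~\ref{lem:coercive} applies and $G\ge1$ on $K\cap\{\Lambda\ge R\}$.

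Almost every $y\in K$ has a unique representation $y=z+t\ee$, with $t\ge0$ and $z$ in a facet $K\cap\{z_i=0\}$. In these coordinates $\dd\nu=e^{-\Lambda(z)}e^{-Nt}\dd z\dd t$. On the hyperplane $\{z_i=0\}$, identified with $\R^n$, define
\[
 \phi_{i}(z)=\inf\{t:z+t\ee\in C_k\}.
\]
This function is convex and nonnegative. For large $k$ it is finite near $Q_R$, hence Lipschitz on $Q_R$, and it vanishes at a point of $[\frac12,2]^n$. Also $\sup_{Q_R}\phi_i\to0$, because $Q_R+\eta\ee$ is a compact subset of $\intt K$ for each $\eta>0$.

Let $M_k'\subseteq M_k$ be the union over $i$ of the sets $\{z+t\ee:z\in Q_R,\ 0\le t<\phi_i(z)\}$. On the $i$th facet, $G(z)=\sum_{j\ne i}u(z_j)$. Since $G$ is Lipschitz, Lemma~\ref{lem:coercive} gives, for large $k$,
\[
 \int_{M_k'}G\dd\nu=\sum_i\int_{Q_R}\phi_i\,(G+o(1))\,e^{-\Lambda}
 \ge\frac{\kappa_1}2\sum_i\int_{Q_R}\phi_i\,e^{-\Lambda}\ge\frac{\kappa_1}2\nu(M_k').
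\]
Now let $z+t\ee\in M_k\setminus M_k'$. If $z\in Q_R$, then $t>R$, because for large $k$ the segment $z+[\phi_i(z),R]\ee$ lies in $C_k$. If $z\notin Q_R$, then $\Lambda(z)>R$. In both cases $G(z+t\ee)\ge1$. Adding the two parts completes the proof.
\end{IEEEproof}

\section{Exchanging summands}\label{sec:replace}
Fix $c\in\cC$. Let $g$ be the density of $S=\sum_jc_j(E_j-1)$, let $I$ be the interior of its support, and put $W=-\log g$. The function $W$ is convex, and $\dd W'$ is a nonnegative measure on $I$.

Let $T\ge0$ be log-concave with mean one, and let $T_1,T_2,\ldots$ be independent copies of $T$, independent of the $E_j$. For $c_j\ne0$, let $r_j$ be the density of
\[
 R_j=\sum_{l<j}c_l(T_l-1)+\sum_{l>j}c_l(E_l-1),
\]
taken continuous on the interior of its support and zero elsewhere. Define
\begin{equation}\label{eq:omega}
 \omega_{c,T}(x)=\sum_{j}c_j^2\int_Ir_j\bigl(\sigma-c_j(x-1)\bigr)\dd W'(\sigma),\qquad x>0 .
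\end{equation}
By Fatou's lemma this function is lower semicontinuous.

\begin{lemma}\label{lem:exchange}
With this notation,
\begin{equation}\label{eq:exchange}
 h(S_c(T))\le1+\gamma_c-\int_0^\infty\Pi_T\,\omega_{c,T}\dd x,
\end{equation}
and
\begin{equation}\label{eq:normal}
 \int_0^\infty xe^{-x}\omega_{c,E}(x)\dd x=1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The variable $\widetilde S=\sum_jc_j(T_j-1)$ lies in $I$ almost surely. Fix $\sigma$ and replace $E_j$ by $T_j$ for $j=1,2,\ldots$ in turn. The function $x\mapsto\E(c_j(x-1)+R_j-\sigma)_+$ has second derivative $c_j^2r_j(\sigma-c_j(x-1))$. Since $\E T=\E E$, summing over the steps gives
\[
 \E(S-\sigma)_+-\E(\widetilde S-\sigma)_+
 =\int_0^\infty\Pi_T(x)\sum_jc_j^2r_j\bigl(\sigma-c_j(x-1)\bigr)\dd x\ge0 .
\]
Both variables are centered, so the same identity holds with $(\sigma-\cdot)_+$ in place of $(\cdot-\sigma)_+$.

Up to an affine function, $W(s)$ is the integral against $\dd W'(\sigma)$ of $(s-\sigma)_+$ for $\sigma\ge0$ and of $(\sigma-s)_+$ for $\sigma<0$. As $\E W(S)=1+\gamma_c$ is finite, Tonelli's theorem gives
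\[
 \E W(S)-\E W(\widetilde S)=\int\Pi_T\,\omega_{c,T}.
\]
Nonnegativity of relative entropy gives $h(\widetilde S)\le\E W(\widetilde S)$, and \eqref{eq:exchange} follows.

For \eqref{eq:normal}, take $T=E$. Apply the identity $\E[(E-1)\varphi(E)]=\E[E\varphi'(E)]$ to the function $\varphi(x)=\PP(c_j(x-1)+R_j>\sigma)$. Multiplying by $c_j$ and summing gives
\[
 \sum_jc_j^2\int_0^\infty xe^{-x}r_j\bigl(\sigma-c_j(x-1)\bigr)\dd x
 =\E[S\one_{\{S>\sigma\}}]=\E[-S\one_{\{S\le\sigma\}}].
\]
Integrate against $\dd W'$, using the first expectation for $\sigma\ge0$ and the second for $\sigma<0$. The result is $\E[SW'(S)]=-\int sg'(s)\dd s$. This equals $1$: since $c$ has two nonzero entries, $g$ is Lipschitz on all of $\R$, and no boundary term appears.
\end{IEEEproof}

Call a sequence $c^k\in\cC$ with $\|c^k\|_2=1$ \emph{admissible} if one of the following holds:
\[
 \text{(A)}\ \ c^k\to c\in\cC\ \text{ in }\ell^2,\qquad\qquad\text{(B)}\ \ \|c^k\|_\infty\to0 .
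\]
Put $\omega_\infty=\omega_{c,E}$ in case (A) and $\omega_\infty\equiv1$ in case (B). In both cases $\omega_\infty$ is lower semicontinuous and $\int xe^{-x}\omega_\infty=1$.

\begin{lemma}\label{lem:liminf}
Let $c^k$ be admissible. Let $T^k\ge0$ be log-concave with mean one and converge in law to $E$. If $\chi$ is a profile with $\chi<\omega_\infty$ on its support, then $\omega_{c^k,T^k}\ge\chi$ for all large $k$.
\end{lemma}
\begin{IEEEproof}
By compactness of the support of $\chi$, it suffices to show that
\begin{equation}\label{eq:liminf}
 \liminf_k\omega_{c^k,T^k}(x_k)\ge\omega_\infty(x)\qquad\text{whenever }x_k\to x>0 .
\end{equation}
We mark the objects in \eqref{eq:omega} with the index $k$. The moments of $T^k$ converge to those of $E$.

In case (A), discard the terms with $c_j=0$, which are nonnegative. The variables $S^k$ and the remaining $R^k_j$ converge in law to the corresponding variables for $(c,E)$. All are log-concave, so their densities converge locally uniformly on the interiors of the limiting supports. In particular, $\dd W_k'\to\dd W'$ vaguely on $I$.

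Let $\varphi\ge0$ be continuous with compact support in $I$, and suppose that $\varphi<r_j(\cdot-c_j(x-1))$ on its support. Then $\varphi\le r_j^k(\cdot-c^k_j(x_k-1))$ for large $k$. So the lower limit of the $j$th integral in \eqref{eq:omega} is at least $\int\varphi\dd W'$. Taking the supremum over $\varphi$ and summing proves \eqref{eq:liminf}.

In case (B), Lyapunov's central limit theorem shows that $S^k$, and $R^k_{j(k)}$ for any choice of indices $j(k)$, converge to a standard Gaussian variable. Hence $\dd W'_k$ tends vaguely to Lebesgue measure. Also $r_j^k$ tends to the Gaussian density locally uniformly, and uniformly in $j$. The same minorant argument shows that all the integrals in \eqref{eq:omega} are at least $1-o(1)$. Since $\sum_j(c_j^k)^2=1$, we obtain \eqref{eq:liminf}.
\end{IEEEproof}

\begin{proposition}\label{prop:logaffine}
Let $C_k$ be fitted and $c^k$ admissible. Put $Z_k=\nu(C_k)$ and $F_k=Z_k^{-1}p_N\one_{C_k}$. There is $\kappa>0$ such that $\delta_{c^k}(F_k)\ge\kappa\rho_k$ for all large $k$.
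\end{proposition}
\begin{IEEEproof}
By lower semicontinuity, there are profiles $\chi_1\le\chi_2\le\cdots$ increasing to $\omega_\infty$, each strictly below $\omega_\infty$ on its support. Put $\kappa_0=\kappa(\chi_1)$. By \eqref{eq:uprop} and monotone convergence, $u_{\chi_l}(0)\to1$. Fix $\chi=\chi_l$ such that $u=u_\chi$ satisfies $u(0)\ge1-\kappa_0/2$.

Apply Proposition~\ref{prop:missing} to $\chi_1$ and, if it is nonzero, to $\chi-\chi_1$. Since $u_\chi$ is linear in $\chi$, we get, for large $k$,
\begin{equation}\label{eq:gain}
 \int_{M_k}\Bigl(\sum_iu(y_i)-1\Bigr)\dd\nu\ge\frac{\kappa_0}2\rho_k .
\end{equation}

We now drop the index $k$. Let $Y$ have density $F$, and let $Y_i$ denote its $i$th coordinate. Put $\mu_i=\E Y_i=1+O(\rho)$ and $T=Y_i/\mu_i$. This variable is nonnegative and log-concave, has mean one, and converges in law to $E$. Lemmas~\ref{lem:order}, \ref{lem:exchange} and \ref{lem:liminf} give
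\[
 h(S_c(Y_i))\le\log\mu_i+1+\gamma_c-\int\Pi_T\chi
 =\log\mu_i+1+\gamma_c+\E u(Y_i/\mu_i).
\]
Here we used $\int\Pi_T\chi=\E u(E)-\E u(T)$ and $\E u(E)=0$.

We have $h(Y)=\log Z+\sum_i\mu_i$ and $h(S_c(Y))\le\sum_ih(S_c(Y_i))$. Since $\mu_i-1-\log\mu_i\ge0$,
\begin{equation}\label{eq:lower}
 \delta_c(F)\ge\log Z-\sum_i\E u(Y_i/\mu_i).
\end{equation}
Because $u''$ has compact support,
\[
 u(y/\mu_i)=u(y)+(\mu_i^{-1}-1)\,yu'(y)+O(\rho^2)
\]
uniformly in $y\ge0$. Moreover, $\E[Eu'(E)]=\E[(E-1)u(E)]=0$, so $\E[Y_iu'(Y_i)]=O(\rho)$. Therefore
\[
 \E u(Y_i/\mu_i)=\E u(Y_i)+O(\rho^2)=-\int_Mu(y_i)\dd\nu+O(\rho^2).
\]
Finally, $\log Z=-\nu(M)+O(\rho^2)$. The implied constants depend only on $N$ and $\chi$. Thus \eqref{eq:gain} and \eqref{eq:lower} give $\delta_c(F)\ge\frac12\kappa_0\rho-O(\rho^2)$, and $\rho\to0$.
\end{IEEEproof}

\section{Proofs of the continuous results}\label{sec:proofs}
\begin{proposition}\label{prop:main}
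Let $f_k$ be log-concave densities on $\R^n$ with $f_k\to p_n$ in $L^1$, and let $c^k$ be admissible.
\begin{enumerate}
\item[(i)] For large $k$ we have $\delta_{c^k}(f_k)\ge0$, with equality only if $f_k\in\cE_n$.
\item[(ii)] If $c^k=c$ for all $k$, there is $C$ such that $d(f_k)\le C\delta_c(f_k)$ for large $k$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
\emph{Fitting a cone.} Lift $f_k$ as in Lemma~\ref{lem:lift}, and use the coordinates $y=(x,t-\Lambda(x))$. The lifted density is $e^{-\Lambda}\one_{A_k}$, where $A_k\subseteq\R^N$ is closed and convex, and $A_k+se_N\subseteq A_k$ for $s\ge0$. Integration in $t$ gives
\[
 \|e^{-\Lambda}\one_{A_k}-p_N\|_1=\|f_k-p_n\|_1\to0.
\]
By convexity, each compact subset of $\intt K$ eventually lies in $A_k$, and each compact set disjoint from $K$ eventually misses $A_k$.

Hence there are points $q_{i,k}\in\partial A_k$ tending to $\ee-e_i$. Let $n_{i,k}$ be an inner unit normal to $A_k$ at $q_{i,k}$. Every limit of these normals is an inner unit normal to $K$ at $\ee-e_i$, so $n_{i,k}\to e_i$. For large $k$ write $\ee=\sum_i\lambda_{i,k}n_{i,k}$, where $\lambda_{i,k}\to1$, and change coordinates by
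\[
 y\longmapsto\bigl(\lambda_{i,k}\langle n_{i,k},y-q_{i,k}\rangle\bigr)_{i\le N}.
\]
These affine maps tend to the identity and change $\Lambda$ only by a constant. The images $C_k$ of the sets $A_k$ form a fitted sequence, and the lifted density becomes $F_k=Z_k^{-1}p_N\one_{C_k}$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:logaffine},
\begin{equation}\label{eq:rho}
 \delta_{c^k}(f_k)\ge\kappa\rho_k
\end{equation}
for large $k$. We again drop the index $k$. Constants below do not depend on it.

\emph{Undoing the lift.} The image of the direction $e_N$ is a recession direction of $C\subseteq K$, and it tends to $e_N$. It is therefore a positive multiple of a vector $(\theta_1,\ldots,\theta_n,1)$ with $\theta_i\ge0$ and $\vartheta:=\sum_i\theta_i\to0$. Let $Y$ have density $F$. Up to an invertible affine map, $f$ is the density of
\[
 X=(Y_i-\theta_iY_N)_{i\le n}.
\]
We have $\|F-p_N\|_1=2\nu(M)$, and $\|p_n(\cdot+s\theta)-p_n\|_1\le2s\vartheta$ for $s\ge0$. Hence
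\begin{equation}\label{eq:dist}
 d(f)\le2\rho+2\vartheta .
\end{equation}
Given $X$, the variable $Y_N$ is a translated exponential of rate $1+\vartheta$. Thus
\begin{equation}\label{eq:hX}
 h(X)=h(Y)-1+\log(1+\vartheta)=n+\log(1+\vartheta)+O(\rho).
\end{equation}

Let $m$ be the number of nonzero entries of $c$, and let $g$ be the density of $\sum_jc_jE_j$. For an admissible sequence, the coefficients split into two groups whose sums of squares are bounded below. So Lemma~\ref{lem:smooth} applies with a constant independent of $k$.

Since $F\le Z^{-1}p_N$, the $i$th coordinate of $S_c(X)$ has density at most $Z^{-m}g_{\theta_i}$. As $-\log g_{\theta_i}\ge0$, the entropy of this coordinate is at most
\[
 Z^{-m}h(g_{\theta_i})\le Z^{-m}\bigl(1+\gamma_c+C\vartheta^{4/3}\bigr).
\]
Also $\gamma_c$ is bounded, because $g$ has variance one. Subadditivity of entropy and \eqref{eq:hX} now give, for large $k$,
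\begin{equation}\label{eq:theta}
 \delta_c(f)\ge\frac{\vartheta}2-C\rho-C(Z^{-m}-1).
\end{equation}

To prove (i), note that \eqref{eq:rho} gives $\delta_c(f)\ge0$. If equality holds, then $\rho=0$ and $Z=1$. Then \eqref{eq:theta} gives $\vartheta=0$, and $f\in\cE_n$ by \eqref{eq:dist}. In (ii), $m$ is fixed, so $Z^{-m}-1=O(\rho)$. The claim follows from \eqref{eq:rho}, \eqref{eq:dist} and \eqref{eq:theta}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:local}]
Normalize $\|c\|_2=1$. If the theorem fails, there are $f_k$ with $0<d(f_k)\to0$ and $\delta_c(f_k)<d(f_k)/k$. After affine maps, $f_k\to p_n$ in $L^1$. This contradicts Proposition~\ref{prop:main}(ii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:stab}]
Take $\varepsilon$ from Theorem~\ref{thm:local}, which covers the densities with $d(f)\le\varepsilon$. The isotropic log-concave densities with $d(f)\ge\varepsilon$ form a compact set. On this set $\delta_c$ is continuous, and it is positive because $c\in\cC_n$. So it is bounded below by a positive constant, while $d\le2$. Affine invariance completes the proof of the inequality, and \eqref{eq:RS} with its equality cases gives \eqref{eq:stab}.

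For optimality, let $f_\theta$ be the density of $(E_1-\theta E_{n+1},E_2,\ldots,E_n)$, with $\theta>0$ small. Its entropy is $n+\log(1+\theta)$. Adding independent noise does not decrease the entropy of $\sum_jc_jE_j$, so $\delta_c(f_\theta)\le\theta$.

On the other hand, $f_\theta$ is $\theta^{-1}$-Lipschitz in $x_1$. Suppose that $f_0\in\cE_n$ and $\|f_\theta-f_0\|_1\le\theta$. As $\theta\to0$, the affine potential of $f_0$ tends to $\Lambda$, and its support tends locally to the orthant. So there is $\alpha=\alpha(n)\in(0,1)$ with the following property. On every line parallel to $e_1$ through $\{0\}\times[1,2]^{n-1}$, the function $f_0$ vanishes up to some point and is at least $\alpha$ on the next unit interval. On each such line, a $\theta^{-1}$-Lipschitz function is at $L^1$ distance at least $\alpha^2\theta/8$ from $f_0$. Hence $d(f_\theta)\ge\alpha^2\theta/8$ for small $\theta$.
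\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:open}]
Suppose that $c^k\to c\in\cC_n$ and $c^k\notin\cC_n$. We may take all these vectors of unit length. There are isotropic log-concave densities $f_k\notin\cE_n$ with $\delta_{c^k}(f_k)\le0$. A subsequence converges to a density $f$ with $\delta_c(f)\le0$, so $f\in\cE_n$. After a fixed affine map, $f_k\to p_n$. This contradicts Proposition~\ref{prop:main}(i) in case (A).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:long}]
If the first assertion fails, there are unit vectors $c^k$ with $\|c^k\|_\infty\to0$ and isotropic log-concave densities $f_k\notin\cE_n$ with $\delta_{c^k}(f_k)\le0$. The corresponding sums have identity covariance, so their entropies are at most $\frac n2\log(2\pi e)$. The central limit theorem and log-concavity give $\gamma_{c^k}\to\frac12\log(2\pi e)-1$. Hence
\[
 h(f_k)\le\tfrac n2\log(2\pi e)-n\gamma_{c^k}=n+o(1).
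\]
A subsequence converges to an isotropic density $f$ with $h(f)\le n$. By \eqref{eq:slicing}, $f\in\cE_n$. After a fixed affine map, this contradicts Proposition~\ref{prop:main}(i) in case (B).

For \eqref{eq:long}, take $c=(1,\ldots,1)$ with $m\ge\max\{2,\varepsilon_n^{-2}\}$. The gamma law of shape $m$ has entropy $m+\log\Gamma(m)-(m-1)\psi(m)$.
\end{IEEEproof}

\section{Integer-valued laws}\label{sec:discrete}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:discrete}]
Put $D=X_1-X_2$. Let $q_k$ be the sum of the $k$ largest masses of $X$, with $q_0=0$. Since the mass function is unimodal, these masses can be taken at $k$ consecutive integers.

Fix $k\ge1$ and consider the polygonal curve from $(0,1)$ to $(1,0)$ with vertices
\[
 P_j=\bigl(\PP(X\le j),\ \PP(X>j+k)\bigr),\qquad j\in\mathbb Z .
\]
Its edges are $P_j-P_{j-1}=(r_j,-r_{j+k})$. Log-concavity gives $r_{j+k}r_{j'}\ge r_jr_{j'+k}$ for $j<j'$, so the curve is convex. The area below it is
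\[
 \sum_jr_j\bigl[\PP(X>j+k)+\tfrac12r_{j+k}\bigr]=\PP(D>k)+\tfrac12\PP(D=k).
\]
Choose a vertex $P_j=(\alpha,\beta)$ with $1-\alpha-\beta=q_k$. By convexity, the curve lies below the broken line through $(0,1)$, $(\alpha,\beta)$ and $(1,0)$. The area below that line is $(\alpha+\beta)/2$. Hence $2\PP(D>k)+\PP(D=k)\le1-q_k$. Since $D$ is symmetric, this says that
\begin{equation}\label{eq:peaked}
 \tfrac12\bigl[\PP(|D|\le k-1)+\PP(|D|\le k)\bigr]\ge q_k .
\end{equation}

Let $\Sigma_l$ be the sum of the $l$ largest masses of $D$. This sequence is concave in $l$. Therefore \eqref{eq:peaked} gives
\[
 \Sigma_{2k}\ge\tfrac12(\Sigma_{2k-1}+\Sigma_{2k+1})\ge q_k\quad(k\ge1),
\]
and a second use of concavity gives $\Sigma_{2k+1}\ge\frac12(q_k+q_{k+1})$ for $k\ge0$. The right sides are the ordered partial sums of the doubled sequence. This proves the majorization.

Write $(a_j)$ for the masses of $D$ and $(b_j)$ for the doubled sequence. Majorization gives $\sum_j(a_j-t)_+\ge\sum_j(b_j-t)_+$ for every $t>0$. Equivalently, $\sum_j\min(a_j,t)\le\sum_j\min(b_j,t)$. For $p>1$, the function $s^p$ is a positive mixture of the functions $(s-t)_+$. On $[0,1]$, the functions $s-s\log s$ and $s^p$ with $p<1$ are positive mixtures of the functions $\min(s,t)$. Thus $H_p(D)$ is at most the entropy of $(b_j)$, which is $H_p(X)+\log2$. The case $p=\infty$ is the bound on $\Sigma_1$.

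For optimality, take $r_j=(1-q)q^j$ for $j\ge0$. Then $\PP(D=j)=\frac{1-q}{1+q}\,q^{|j|}$, and summing the geometric series shows that $H_p(D)-H_p(X)\to\log2$ as $q\uparrow1$.
\end{IEEEproof}

\section{Open problems}\label{sec:open}
\noindent\emph{Two summands.} We have not proved \eqref{eq:conj} for all log-concave laws, and our results are consistent with the stronger statement that $\cC_n=\cC$. They restrict how that statement could fail. By Theorem~\ref{thm:open} and compactness, if a path of coefficients leaves $\cC_n$, then at the first exit the exponential products must tie with a law outside $\cE_n$. By Theorem~\ref{thm:local}, they remain strict local maximizers throughout.

\medskip
\noindent\emph{Dependence on the dimension.} The constants in Theorems~\ref{thm:long}--\ref{thm:stab} come from compactness and are not explicit. Can $m_0(n)$ be chosen independently of $n$? Is the constant in \eqref{eq:stab} polynomial in $n$?

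\medskip
\noindent\emph{Discrete sums.} The argument of Section~\ref{sec:discrete} is specific to differences. It does not decide whether $H_1(X_1+X_2)\le H_1(X)+\gamma_E$ for all integer-valued log-concave laws.

\end{document}
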